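# Entropy and temperature from narrow energy windows in isolated quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove asymptotic formulas for the number of eigenvalues of an interacting spin Hamiltonian in an energy window, and use them to find the window that best reproduces the canonical temperature. The Hamiltonians have finite range and random couplings. The results hold for individual samples, at every temperature in one dimension and at high temperature otherwise. For a chain of $N$ spins they reach windows of width $N^{-1+\varepsilon}$, and relative disorder $N^{-1/2+\varepsilon}$ suffices. We show that the window $\propto\sqrt{T^2C}$ favored by Burke and Haque leaves a temperature error of order $N^{-1/2}$, against $N^{-1}$ for a constant window. An explicit modification reduces the error to $N^{-2+\varepsilon}$. With a smoothed density of states, any power of $1/N$ can be reached.

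## I. Introduction

Studies of thermalization need to attach a temperature to each energy of an isolated system. The usual choice is the canonical inverse temperature $\beta_c(E)$, which solves

$$E=\frac{\operatorname{tr}(He^{-\beta H})}{\operatorname{tr}e^{-\beta H}}.\tag{1}$$

The microcanonical alternative is $dS/dE$, where $e^S$ counts the eigenvalues in a window of width $\Delta$ around $E$. At finite size the two differ, by an amount that depends on $\Delta$.

Burke and Haque [1], building on Gurarie [2], compared several windows by exact diagonalization. They found the smallest deviations for

$$\Delta_\alpha=\sqrt{2\pi}\,\sigma/\alpha,\qquad \sigma^2=T_c^2C_c,\tag{2}$$

where $C_c$ is the heat capacity and $\alpha$ is a constant. Their explanation is a formal saddle-point calculation. It treats the level density as constant across the window, which fails once $|\beta|\Delta\gtrsim1$. It also treats the level density as smooth. This is the harder issue, since a local Hamiltonian can have all its levels on a lattice.

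Here we address both points. First, we prove that weak disorder makes the level density smooth on polynomially small scales. Second, we compute the temperature error of the windows in Ref. [1]. Finally, we construct better ones. For a chain, the outcome is as follows.

| Definition of $e^S$ | Error in $\beta$ |
|---|---|
| Count in $\Delta_\alpha$, fixed $\alpha$, $\beta\ne0$ | order $N^{-1/2}$ |
| Count in a constant window | order $N^{-1}$ |
| Count in the new window, Eq. (14) | $O(N^{-2+2\varepsilon})$ |
| Smoothed density of states times $\sigma$ | $O(N^{-2})$ |
| Smoothed density of states times the new width, Eq. (7) | $O(N^{-k})$, any $k$ |

Section II states the counting theorem. Sections III–V apply it to constant windows, energy-dependent windows and the density of states. Section VI proves it, and Section VII discusses earlier work and limitations.

## II. Preliminaries

### A. Entropy and temperature

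We set $k_B=1$ and $\rho=e^{-\beta H}/Z$, and write $\langle\cdot\rangle$ for averages in $\rho$. Throughout, $E$ and $\beta$ are related by Eq. (1). Let $\kappa_j$ be the cumulants of $H$ in $\rho$, so that $\sigma^2=\kappa_2$. The canonical entropy is $S_c=\beta E+\ln Z$, and

$$\frac{dS_c}{dE}=\beta,\qquad \frac{d\beta}{dE}=-\frac1{\sigma^2},\qquad \frac{\partial\kappa_j}{\partial\beta}=-\kappa_{j+1}.\tag{3}$$

Let $\Gamma(E,\Delta)$ be the number of eigenvalues in $[E-\Delta/2,E+\Delta/2]$. Since $S=\ln\Gamma$ is a step function, we differentiate a polynomial fit, as in Ref. [1].

Fix a small $\varepsilon>0$ and an integer $m\ge3/\varepsilon$. Let $\beta_{\rm fit}(E)$ be the slope at $E$ of the least-squares polynomial of degree $m$ fitted to $S$ on $[E-W,E+W]$, with $W=N^{1-\varepsilon}$. This slope is linear in $S$, exact for polynomials of degree $m$, and bounded by a constant times $\sup|S|/W$. Hence, if $S=F+O(r)$ on the interval and $F^{(m+1)}=O(N^{-m})$, Taylor's theorem gives

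$$\beta_{\rm fit}=F'(E)+O(r/W+N^{-3}).\tag{4}$$

### B. Hamiltonians

We consider $N=L^d$ spins-1/2 in a cube with open boundaries, and

$$H=\sum_aJ_ah_a,\qquad J_a=1+w\xi_a,\qquad 0<w\le1.\tag{5}$$

The terms $h_a$ are Hermitian, have $\|h_a\|\le1$, and have uniformly bounded range. No Pauli string occurs in two different terms.

To exclude idle spins, we require for each site $x$ a Pauli matrix $O_x$ and a term $a(x)$ with $\|[h_{a(x)},O_x]\|_2\ge c_0>0$. Here $\|\cdot\|_2$ is the normalized Hilbert–Schmidt norm.

The $\xi_a$ are independent, with a common even density $P$ supported in $[-1,1]$. Either $\sqrt P$ is Lipschitz on $\mathbb R$, and we put $\gamma=2$, or $P$ is uniform, and we put $\gamma=1$. Define $\nu=d-2+2d/\gamma\ge0$.

This class contains the staggered-field XXZ chain of Ref. [1] with slightly randomized couplings. It also contains the random square-lattice model of Ref. [1] on its full Hilbert space, with $w=1$ and $\gamma=1$.

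We take $|\beta|\le\beta_0$. The constant $\beta_0$ is arbitrary for $d=1$, and is below the high-temperature threshold of Ref. [3] for $d\ge2$. Constants $c,C$ may depend on fixed parameters, but not on $N$, $w$, $E$ or the sample. A quantity is *negligible* if it is $O(N^{-k})$ for every $k$.

### C. Saddle point expressions

Let $f_M(u)$ be the Edgeworth density, whose Fourier transform is

$$\varphi_M(t)=e^{-\sigma^2t^2/2}\sum_{l=0}^M\frac1{l!}\Big[\sum_{j=3}^M\frac{\kappa_j(it)^j}{j!}\Big]^l.\tag{6}$$

Let $G_\eta$ be the centered normal density of variance $\eta^2$. We define a smoothed density of states and an effective width by

$$g_\eta(E)=\sum_nG_\eta(E-E_n),\qquad \frac1{\Delta_M}=\int e^{\beta u}G_\eta(u)f_M(u)\,du.\tag{7}$$

The integral is Gaussian, so $\Delta_M$ is an explicit function of $\beta,\eta,\kappa_2,\dots,\kappa_M$.

**Theorem.** *Suppose that*

$$N^{2\varepsilon}\le\tau\le LN^{-\varepsilon},\qquad \tau^\nu\le w^2N^{1-\varepsilon}.\tag{8}$$

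*There is $\theta>0$ such that, for large $N$ and with probability at least $1-e^{-N^\theta}$, the following hold simultaneously for all $E$ with $|\beta|\le\beta_0$.*

*(a) $\sigma^2\ge cN$, and $|\kappa_j|\le C_jN$ for each $j\ge2$.*

*(b) For all $0<\Delta\le C\sqrt N$,*

$$\Gamma(E,\Delta)=\frac{e^{S_c}}{\sqrt{2\pi}\,\sigma}\int_{-\Delta/2}^{\Delta/2}e^{\beta u-u^2/2\sigma^2}du\;\Big[1+O\Big(\frac\Delta N+\frac1{\tau\min(\Delta,1)}\Big)\Big].\tag{9}$$

*(c) For every $k$ there is $M$ such that, for all $(\ln N)/\tau\le\eta\le1$,*

$$g_\eta(E)\,\Delta_M=e^{S_c}\,[1+O(N^{-k})].\tag{10}$$

Thus $1/\tau$ is the energy resolution. Admissible choices include the following.

| $d$ | Disorder | $\tau$ |
|---|---|---|
| 1 | $\gamma=2$, any $w\ge N^{-(1-\varepsilon)/2}$ | $N^{1-\varepsilon}$ |
| 1 | uniform, $w=1$ | $N^{1-\varepsilon}$ |
| 2 | $\gamma=2$, $w=1$ | $N^{1/2-\varepsilon}$ |
| 2 | uniform, $w=1$ | $N^{(1-\varepsilon)/4}$ |

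The disorder exponent $1/2$ in the first row is optimal. Take $H=\sum_x(1+w\xi_x)S^z_x$ with $Nw^2\to0$. The mean square distance of its levels from a lattice of unit spacing is at most $Nw^2/4$, so the fraction of levels farther than $1/4$ from that lattice tends to zero. Equation (9), applied to windows of width $1/4$ at the lattice midpoints with $|E|\le\sqrt N$, would put a positive fraction there.

Dropping the Gaussian factor from Eq. (9) gives, whenever the error term is small,

$$S=S_c+\ln\frac{2\sinh(\beta\Delta/2)}{\sqrt{2\pi}\,\beta\sigma}+O\Big(\frac{\Delta^2}N+\frac1{\tau\min(\Delta,1)}\Big).\tag{11}$$

In Sections III–V we fix a sample for which the theorem holds, and keep $|\beta|$ below a constant smaller than $\beta_0$. By Eq. (3) and part (a), each energy derivative of a smooth function of $\beta$ and the $\kappa_j/N$ gains a factor $1/N$. Equation (4) therefore applies to all the expressions below.

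## III. Constant width window

Let $\Delta$ be independent of $E$ and $N$. The remainder in Eq. (11) is then $O(1/\tau)$, and Eqs. (3) and (4) give

$$\beta_{\rm fit}-\beta_c=-\frac1{\sigma^2}\Big[\frac\Delta2\coth\frac{\beta\Delta}2-\frac1\beta+\frac{\kappa_3}{2\sigma^2}\Big]+O\Big(\frac{N^{-1+\varepsilon}}\tau\Big).\tag{12}$$

The main term is of order $1/N$ away from zeros of the bracket, and the remainder is $o(1/N)$.

The $\kappa_3$ term is the correction identified in Refs. [1,2]. The other two terms come from the growth of the level density across the window. They have the same order in $N$, and they are absent from the saddle-point analysis of Ref. [1].

## IV. Energy dependent window

### A. Width proportional to $\sigma$

Take $\Delta=\Delta_\alpha$ with fixed $\alpha$, and keep $\beta$ away from zero. Substituting $u=\operatorname{sgn}(\beta)(\Delta/2-y)$, the integral in Eq. (9) becomes

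$$e^{|\beta|\Delta/2-\Delta^2/8\sigma^2}\int_0^\Delta e^{-|\beta|y+y\Delta/2\sigma^2-y^2/2\sigma^2}dy=\frac{e^{|\beta|\Delta/2-\pi/4\alpha^2}}{|\beta|}\,[1+O(N^{-1/2})].$$

Therefore

$$S=S_c+\sqrt{\frac\pi2}\,\frac{|\beta|\sigma}{\alpha}-\ln(\sqrt{2\pi}\,|\beta|\sigma)-\frac\pi{4\alpha^2}+O(N^{-1/2}+\tau^{-1}),$$

and Eq. (4) gives

$$\beta_{\rm fit}-\beta_c=-\sqrt{\frac\pi2}\,\frac{\operatorname{sgn}\beta}{\alpha\sigma}\Big(1-\frac{\beta\kappa_3}{2\sigma^2}\Big)+O(N^{-1}).\tag{13}$$

The main term is proportional to $d\sqrt{C_c}/dE$. It is of order $N^{-1/2}$, except where the heat capacity is stationary. At large size and fixed $\alpha$, the window (2) is thus worse than a constant one. The reason is that nearly all the counted levels lie close to one edge of the window.

### B. An improved window

Equation (11) shows that $2\sinh(\beta\Delta/2)/\beta$, rather than $\Delta$, should be proportional to $\sigma$. We therefore set

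$$\boxed{\;\Delta_*(E)=\frac2{\beta}\operatorname{arsinh}\Big(\frac{\beta\Delta_\alpha}2\Big)\;}\tag{14}$$

with $\Delta_*=\Delta_\alpha$ at $\beta=0$. This uses the same canonical data as Eq. (2).

Choose $\alpha\propto\sqrt N$. Then $\Delta_*$ lies between two positive constants, and Eqs. (11) and (4) give

$$S=S_c-\ln\alpha+O(1/\tau),\qquad \beta_{\rm fit}=\beta_c+O(N^{-1+\varepsilon}/\tau).\tag{15}$$

For a chain the temperature error is $O(N^{-2+2\varepsilon})$, uniformly through infinite temperature and at both signs of $\beta$.

The choice is essentially unique. By Eq. (11), a window of order one makes $S-S_c$ constant to accuracy $O(1/\tau)$ only if it has the form (14) to the same accuracy. When $|\beta|\Delta_\alpha\ll1$, it reduces to the prescription of Ref. [1].

The new window also removes the arbitrary additive constant that Ref. [1] had to accept. For $\alpha=1$ and $\beta$ away from zero, $\Delta_*$ is of order $\ln N$. Equation (11) then gives $S=S_c+O(1/\tau)$.

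## V. Using the density of states

Fix $\eta$ in the range of part (c), and let $S=\ln(g_\eta\Delta_M)$. No fit is needed, since $S$ is smooth.

Inserting Boltzmann weights in Eq. (7) gives $|g_\eta^{(j)}|\le C\eta^{-1-j}e^{S_c}$ for $j\le2$. Equation (10) gives $g_\eta\ge ce^{S_c}/\sqrt N$. Hence $(S-S_c)''$ is bounded by a fixed power of $N$, while $S-S_c$ is smaller than any prescribed power once $M$ is large.

On an interval of length $y$ one has $|F'|\le2\sup|F|/y+y\sup|F''|$. Taking $y$ to be a suitable inverse power of $N$, we conclude that for every $k$ there is $M$ with

$$\frac{d}{dE}\ln(g_\eta\Delta_M)=\beta_c+O(N^{-k}).\tag{16}$$

For $M\ge4$, evaluating the Gaussian integral in Eq. (7) gives

$$\ln\frac{\sqrt{2\pi}\,\sigma}{\Delta_M}=\frac{\beta^2\eta^2}2+\frac{\kappa_4}{8\sigma^4}-\frac{5\kappa_3^2}{24\sigma^6}+O\Big(\frac{\eta^2}N+\frac1{N^2}\Big).\tag{17}$$

The remainder is smooth in $\beta$ and the $\kappa_j/N$. The last prescription of Ref. [1] multiplies a smoothed density of states by $\sigma$. With Gaussian smoothing, its temperature error is therefore $-\beta\eta^2/\sigma^2+O(N^{-2})$. Using $\Delta_M$ removes this error to any order.

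## VI. Proof of the saddle point expressions

We control the characteristic function

$$\varphi(t)=\langle e^{it(H-E)}\rangle,\qquad |\varphi(t)|=|Z(\beta-it)|/Z(\beta),$$

for $|t|\le\tau$. Cumulants suffice at short times. At longer times we show that $\varphi$ can be appreciable only if local spins nearly return to their initial values, and that disorder prevents this.

### A. Locality estimates

Write $A(s)=e^{iHs}Ae^{-iHs}$. With $\omega=E_{n'}-E_n$ and $F(\omega)=\int\hat F(s)e^{is\omega}ds$, define

$$A[F]=\sum_{n,n'}F(\omega)A_{n'n}|n'\rangle\langle n|=\int\hat F(s)A(s)\,ds.$$

The following estimates hold uniformly for all couplings in $[0,2]$, and also for Hamiltonians restricted to subcubes.

**(L1) Lieb–Robinson bound [4].** Let $A$ have support of bounded diameter. Evolving it with only the terms within distance $R$ changes $A(s)$ by at most $C\|A\|e^{v|s|-cR}$.

**(L2) Clustering.** For $A,B$ with supports $X,Y$ at distance $R$,

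$$|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le C(|X|+|Y|)^C\|A\|\|B\|e^{-c\sqrt R}.$$

For $d\ge2$ this follows from Theorem 2 of Ref. [3]. For $d=1$ it follows from Theorem 1 of Ref. [5], which we use only with $X$ entirely to the left of $Y$.

**(L3) Local indistinguishability.** Let $\ell\ge N^\theta$. Let $A$ be a bounded operator supported in a cube of radius $\ell$, and let $K$ be the sum of the terms inside the concentric cube of radius $2\ell$. Then the Gibbs averages of $A$ for $H$ and for $K$ differ negligibly.

This follows by a standard argument [6]. Let $V$ be the sum of the terms crossing the boundary of the larger cube, and interpolate along $H-uV$. At $u=1$ the cube decouples. Differentiation in the energy basis gives

$$\partial_u\langle A\rangle=\tfrac\beta2[\operatorname{cov}(\Phi,A)+\operatorname{cov}(A,\Phi)],\qquad \Phi=V\Big[\frac{\tanh(\beta\omega/2)}{\beta\omega/2}\Big].$$

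The time kernel of this filter is a probability density with exponential tails. By (L1), each term of $\Phi$ is localized at distance at least $\ell/4$ from $A$, up to a negligible error. Now apply (L2).

### B. Cumulants and short times

**Lemma 1.** *For every sample, $|\kappa_j|\le N(Cj)^{Cj}$. There is $\delta>0$ such that, for each $M\ge3$,*

$$|\varphi(t)-\varphi_M(t)|\le C_MN^{1-M/4}\qquad\text{for }|t|\le t_*:=N^{-1/2+\delta}.\tag{18}$$

*Proof.* Expand $\kappa_j$ as a sum over $j$-tuples of terms of $H$. Each tuple contributes

$$\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{b\in\pi}\Big\langle\prod_{i\in b}J_{a_i}h_{a_i}\Big\rangle,$$

where $\pi$ runs over set partitions and the operator order is kept within each block.

Enlarge each support to a box. Let $R$ be the least integer such that joining boxes at distance at most $R$ gives a connected graph. If $R\ge1$, the tuple splits into two commuting groups at distance at least $R$. For $d=1$ these can be taken as a left group and a right group.

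The sum over $\pi$ vanishes if every moment is factorized across this split. Since $\sum_\pi(|\pi|-1)!\le j^j$, (L2) bounds the contribution by $(Cj)^{Cj}e^{-c\sqrt R}$. This bound is trivial for $R=0$. Counting spanning trees shows that at most $Nj^j[C(R+1)]^{dj}$ tuples have a given $R$. Summing over $R$ proves the first claim.

For the second, let $n\in[N^{4\delta},N^{4\delta}+2]$ be even, and put $\psi(z)=\sum_{j=2}^n\kappa_jz^j/j!$. For $j\le n$ we have $|\kappa_j|/j!\le N\Lambda^j$, where $\Lambda=(Cn)^C$. Choose $\delta\le1/16$ so small that $\Lambda^3\le N^{1/8}$ for large $N$.

On the disc $|z|\le z_0=(n/N)^{1/2}$, we then have $|\psi|\le Cn$. By Cauchy's estimate, the $j$th Taylor coefficient of $e^\psi$ is at most $e^{Cn}z_0^{-j}$. For $j\le n$ this coefficient equals $\langle(H-E)^j\rangle/j!$. Since $n$ is even, the Taylor remainder of $\varphi$ is at most $\langle(H-E)^n\rangle|t|^n/n!$. Thus

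$$|\varphi(t)-e^{\psi(it)}|\le3(e^C|t|/z_0)^n,$$

which is negligible for $|t|\le t_*$.

In this range, the terms of $\psi(it)$ with $j>M$ sum to $O(N^{1-M/4})$. Those with $3\le j\le M$ sum to $O(N^{-1/4})$. Expanding their exponential gives Eq. (18). ∎

### C. A local probe of recurrences

Fix a site $x$ and write $O=O_x$. With Boltzmann weights $p_n$, define

$$\mu(d\omega)=\sum_{n,n'}p_n|O_{n'n}|^2\,\delta(\omega-E_{n'}+E_n)\,d\omega,\qquad q_x(t)=\int|1-e^{it\omega}|^2e^{-3\omega^2}\mu(d\omega).$$

Here $\mu$ is a probability measure, so $0\le q_x\le4$. The quantity $q_x(t)$ measures how far a filtered version of $O$ has moved after time $t$. Introduce

$$A=O[e^{-\omega^2}],\qquad B=O[(1-e^{it\omega})e^{-2\omega^2}],\qquad B'=O[(e^{-it\omega}-1)e^{\beta\omega-2\omega^2}],$$

and $Q_x=AB-B'A$. All these operators have bounded norm, and $\|A\|\le1$. Call $x$ *good* if $\xi_{a(x)}\ge0$, which has probability $1/2$.

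**Lemma 2.**

*(i) $\langle Q_x\rangle=q_x(t)$ and $\langle Q_x^\dagger Q_x\rangle\le Cq_x(t)$.*

*(ii) For every operator $Y$, $|\langle e^{itH}YQ_x\rangle|\le\|[B',Y]\|$.*

*(iii) There is $t_0\in(0,1]$ such that $q_x(t)\ge ct^2$ for $|t|\le t_0$ at every good site.*

*Proof.* (i) Using $p_{n'}e^{\beta\omega}=p_n$, we find

$$\langle AB\rangle=\int(1-e^{it\omega})e^{-3\omega^2}d\mu,\qquad \langle B'A\rangle=\int(e^{-it\omega}-1)e^{-3\omega^2}d\mu.$$

Their difference is $q_x$. In the unnormalized Hilbert–Schmidt norm,

$$\|Q_x\rho^{1/2}\|_{\rm HS}\le\|A\|\,\|B\rho^{1/2}\|_{\rm HS}+\|B'\rho^{1/2}\|_{\rm HS}\,\|\rho^{-1/2}A\rho^{1/2}\|.$$

The squares of the two Hilbert–Schmidt norms on the right are at most $q_x$ and $e^{\beta^2}q_x$. The last factor equals $\|O[e^{\beta\omega/2-\omega^2}]\|\le C$.

(ii) Put $D=\rho e^{itH}$. The definition of $B'$ gives $BD=DB'$. By cyclicity of the trace, $\operatorname{tr}(DYQ_x)=\operatorname{tr}(D[B',Y]A)$. The claim follows because $D$ has unit trace norm.

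(iii) Let $G=[H,O]$, which has bounded support and bounded norm. Distinct terms contribute orthogonal Pauli strings to $G$, so $\|G\|_2\ge c_0$ at a good site.

The average of $V^\dagger G^\dagger GV$ over Pauli strings $V$ on the support of $G$ is $\|G\|_2^2$ times the identity. For the operator $\Pi=G^\dagger G/\|G\|^2$, some such $V$ therefore satisfies $\langle V^\dagger\Pi V\rangle\ge c$.

The relative entropy of $V\rho V^\dagger$ with respect to $\rho$ is $\beta\langle V^\dagger HV-H\rangle\le C$. Its monotonicity under the measurement $\{\Pi,1-\Pi\}$ gives

$$c\ln(1/\langle\Pi\rangle)-\ln2\le C.$$

Hence $\int\omega^2d\mu=\langle G^\dagger G\rangle\ge c$. Also $\int\omega^4d\mu\le\|[H,G]\|^2\le C$. For a large constant $\omega_0\ge1$, it follows that $\int_{|\omega|\le\omega_0}\omega^2d\mu\ge c$. Take $t_0=1/\omega_0$. ∎

We can now prove part (a) of the theorem. Except with probability $e^{-cN}$, at least $cN$ sites are good. Let $X=\sum_xQ_x$ and $0<t\le t_0$, so that $\langle X\rangle\ge cNt^2$.

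The filters defining $A$, $B/t$ and $B'/t$ have time kernels bounded by $Ce^{-cs^2}$. By (L1), $Q_x/t$ is within $Ce^{-cR}$ of an operator supported within distance $R$ of $x$. Summing covariances with (L2) gives $\langle|X-\langle X\rangle|^2\rangle\le CNt^2$, where $|Y|^2$ means $Y^\dagger Y$.

Lemma 2(ii) with $Y=1$ gives $\langle e^{itH}X\rangle=0$. By the Cauchy–Schwarz inequality,

$$1-\tfrac12\sigma^2t^2\le|\varphi(t)|\le\frac{\langle|X-\langle X\rangle|^2\rangle^{1/2}}{\langle X\rangle}\le\frac C{t\sqrt N}.$$

Taking $t=2C/\sqrt N$ proves $\sigma^2\ge cN$. The cumulant bounds follow from Lemma 1.

### D. From local probes to the characteristic function

Set $\theta=\min(\delta,\varepsilon)/(3d+6)$. For $t_*\le t\le\tau$, let $\ell=\lceil(1+t)N^\theta\rceil$. Since $\tau\le LN^{-\varepsilon}$, we can place at least $cN/\ell^d$ disjoint cubes of radius $2\ell$ in the system. Write $Q_j$ and $q_j$ for the probes at their centers.

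The time kernels of $A$, $B$ and $B'$ are sums of Gaussians of bounded width, centered at $0$ or $\pm t$. By (L1), these operators are supported within distance $\ell$ of the center, up to a negligible error.

**Lemma 3.** *If $\sum_jq_j(t)\ge N^\theta$, then $\varphi(t)$ is negligible.*

*Proof.* Fix $k$. Since $q_j\le4$, for large $N$ we can divide the cubes into $k$ groups, each with $\bar q_i:=\sum_{j\in i}q_j\ge N^\theta/2k$. Put

$$Y=\prod_{i=1}^k\Big(1-\frac1{\bar q_i}\sum_{j\in i}Q_j\Big).$$

The expansion of $Y$ has polynomially many monomials, with coefficients of modulus at most one. Each nonconstant monomial ends in some $Q_j$, and its other factors belong to other cubes. Lemma 2(ii) therefore gives $\langle e^{itH}Y\rangle=\langle e^{itH}\rangle$ up to a negligible error. Hence $|\varphi(t)|^2\le\langle Y^\dagger Y\rangle$, up to a negligible error.

In $\langle Y^\dagger Y\rangle$, operators from different cubes commute up to negligible errors. Applying (L2) to one cube at a time, from left to right when $d=1$, factorizes each monomial over the cubes. Each factor of $Y$ has mean zero, so Lemma 2(i) gives

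$$|\varphi(t)|^2\le\prod_{i=1}^k\frac{\sum_{j\in i}\langle Q_j^\dagger Q_j\rangle}{\bar q_i^2}+\text{negligible}\le(CkN^{-\theta})^k+\text{negligible}.$$

Since $k$ is arbitrary, the lemma follows. ∎

### E. Disorder prevents recurrences

**Lemma 4.** *Fix $t\in[t_*,\tau]$ and $|\beta|\le\beta_0$. Then $\sum_jq_j(t)\ge N^\theta$, except with probability at most $e^{-cN^{3\theta}}$.*

*Proof.* Let $K_j$ be the Hamiltonian of the $j$th cube. Let $q(K_j,t)$ be the quantity $q$ at its center, computed with $K_j$ in place of $H$. By (L1), (L3) and Lemma 2(i), it differs negligibly from $q_j(t)$.

The variables $q(K_j,t)$ are independent and lie in $[0,4]$. By the Chernoff bound, it suffices to show that their means sum to at least $N^{3\theta}$.

For $t\le t_0$, Lemma 2(iii) bounds this sum below by $cN\ell^{-d}t_*^2\ge cN^{2\delta-d\theta}$, which is enough.

For $t>t_0$, we use the fact that rescaling the couplings in a cube shifts its time. Write $K=K_j$, and set

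$$s=\min\{t_0,\;tw\ell^{-d/\gamma}N^{-\theta}\},\qquad \lambda=1-s/t.$$

*The rescaling barely changes the law of the couplings.* Replacing $K$ by $\lambda K$ replaces each $\xi_a$ by $\lambda\xi_a-y$, where

$$1-\lambda\le y=(1-\lambda)/w\le\ell^{-d/\gamma}N^{-\theta}.$$

For one coupling, the squared Hellinger distance between the two laws is at most $Cy^\gamma$. For $\gamma=2$ this follows from the Lipschitz bound, and for $\gamma=1$ from the overlap of two intervals. The squared Hellinger distance is subadditive over independent variables. The total variation distance between the laws of $K$ and $\lambda K$ is therefore at most $C(\ell^dy^\gamma)^{1/2}=o(1)$.

*The rescaling barely changes the Boltzmann weights.* The weights $p_n'$ of $\lambda K$ satisfy

$$\frac{p_n'}{p_n}=\frac{e^{\zeta(E_n-\langle K\rangle)}}{\langle e^{\zeta(K-\langle K\rangle)}\rangle},\qquad \zeta=(1-\lambda)\beta,\qquad \ell^d\zeta^2\le CN^{-2\theta}.$$

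Here $E_n$ and the averages refer to $K$. Lemma 1 bounds the variance of $K$ by $C\ell^d$ at all intermediate temperatures, so the denominator is at most $e$.

Lemma 1 also gives $\langle(K-\langle K\rangle)^{2k}\rangle\le C_k\ell^{dk}$ for every $k$. By Markov's inequality, the levels with $|\zeta(E_n-\langle K\rangle)|>1$ have negligible total weight. All other levels satisfy $p_n'\ge e^{-2}p_n$. Since $\lambda\le1$, we obtain

$$q(\lambda K,t)=\sum_{n,n'}p_n'|O_{n'n}|^2\,|1-e^{i\lambda t\omega}|^2e^{-3\lambda^2\omega^2}\ge e^{-2}q(K,\lambda t)-\text{negligible}.$$

*The two Hamiltonians cannot both recur.* We have $|1-e^{is\omega}|=|e^{it\omega}-e^{i\lambda t\omega}|$, and hence $q(K,s)\le2q(K,t)+2q(K,\lambda t)$. If the center is good, Lemma 2(iii) then gives

$$q(K,t)+q(\lambda K,t)\ge c_1s^2$$

for some constant $c_1>0$. The negligible error has been absorbed, since $s$ is at least an inverse power of $N$.

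With probability at least $1/2$, one of the two terms is therefore at least $c_1s^2/2$. Their laws agree up to $o(1)$ in total variation. So $q(K,t)\ge c_1s^2/2$ with probability at least $1/5$.

Summing over cubes and using Eq. (8), the total mean is at least

$$cN\ell^{-d}s^2\ge c\min\big\{(L/t)^dN^{-d\theta},\;w^2Nt^{-\nu}N^{-(3d+2)\theta}\big\}\ge cN^{4\theta}.$$

This exceeds $N^{3\theta}$ for large $N$. ∎

The function $|\varphi|$ is Lipschitz in $t$ and $\beta$, with constant $CN$. Apply Lemmas 3 and 4 on a grid of spacing $e^{-N^\theta}$, and take a union bound. With the probability stated in the theorem, part (a) holds and $\varphi(t)$ is negligible for all $t_*\le|t|\le\tau$ and $|\beta|\le\beta_0$.

By part (a), $\varphi_M$ is negligible there too. Combining this with Eq. (18), we obtain

$$\sup_{|t|\le\tau}|\varphi(t)-\varphi_M(t)|\le C_MN^{1-M/4}.\tag{19}$$

### F. Fourier inversion

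Let $\mathcal F$ be the distribution function of $H-E$ in $\rho$, and let $\mathcal F_M(u)=\int_{-\infty}^uf_M$. Esseen's inequality [7] states that

$$\sup|\mathcal F-\mathcal F_M|\le\frac1\pi\int_{-\tau}^\tau\frac{|\varphi-\varphi_M|}{|t|}\,dt+\frac{24\sup|f_M|}{\pi\tau}.$$

Take $M=16$. Use $|\varphi-\varphi_M|\le CNt^2$ for $|t|\le N^{-2}$, and Eq. (19) elsewhere. Since $\sup|f_M|\le C/\sqrt N$ and $\tau\le N$,

$$\sup|\mathcal F-\mathcal F_M|\le\frac C{\tau\sqrt N}.\tag{20}$$

The density $f_M$ is a Gaussian times a polynomial in $u/\sigma$. Its only correction of order larger than $1/N$ is proportional to $\kappa_3\sigma^{-3}[(u/\sigma)^3-3u/\sigma]$. Hence, for $|u|\le C\sqrt N$,

$$f_M(u)=\frac{e^{-u^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}\Big[1+O\Big(\frac{1+|u|}N\Big)\Big].$$

The level count satisfies the exact identity

$$\Gamma(E,\Delta)=e^{S_c}\int_{[-\Delta/2,\Delta/2]}e^{\beta u}\,d\mathcal F(u).$$

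Integration by parts and Eq. (20) show that replacing $\mathcal F$ by $\mathcal F_M$ changes the integral by at most $Ce^{|\beta|\Delta/2}/(\tau\sqrt N)$. The resulting integral is at least $ce^{|\beta|\Delta/2}\min(\Delta,1)/\sqrt N$. This proves part (b).

Similarly,

$$g_\eta(E)=\frac{e^{S_c}}{2\pi}\int\varphi(t)\,e^{\eta^2(\beta-it)^2/2}\,dt.$$

Replacing $\varphi$ by $\varphi_M$ turns the right side into $e^{S_c}/\Delta_M$, which is of order $e^{S_c}/\sqrt N$. Times $|t|>\tau$ contribute a negligible relative error, because $\eta\tau\ge\ln N$. By Eq. (19), the remaining relative error is $O(N^{5/2-M/4})$. This proves part (c) and completes the proof of the theorem. ∎

## VII. Concluding Discussion & Context

We have shown that the saddle-point formula counts the levels of an individual disordered spin system in polynomially narrow windows. This determines the temperature errors of the windows in Ref. [1], and yields the more accurate choices (14) and (7).

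The closest rigorous result that we know is the quantum Berry–Esseen theorem [8]. It needs no disorder and applies to more general states. However, its error $N^{-1/2}(\ln N)^{2d}$ exceeds the entire weight of a window of unit width. For a disordered chain, Eq. (20) has error $N^{-3/2+\varepsilon}$ after Edgeworth corrections.

Tasaki [9] proved ensemble equivalence for shells of constant width, and Kuwahara and Saito [10] did so for much thinner ones. Both tune the position of the shell to maximize its Boltzmann weight, and neither obtains an asymptotic count at a prescribed energy. Tasaki noted the lack of rigorous results removing this tuning for generic models. A local law has recently been proved for the all-to-all SYK model by resolvent methods [11].

Several ingredients have classical sources:

- Higher-order saddle-point expansions and edge factors of the kind in Eq. (9) go back to Daniels and to Bahadur and Rao [12].
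- The short-time argument follows the method of cumulants [13].
- Using separated regions to suppress a characteristic function follows Dobrushin and Tirozzi's treatment of classical spins [14].
- Generic weights are known to improve Berry–Esseen rates for independent variables [15].

Gaussian filters compatible with detailed balance are familiar from quantum Gibbs samplers [16]. The steps specific to this work are the quantum estimate of Lemma 3 at polynomially long times, and its verification by rescaling in Lemma 4.

The results have limits. They are asymptotic, and we give no useful constants for the sizes reached by exact diagonalization. They do not cover fixed-magnetization sectors or the fully connected model of Ref. [1]. For a clean Hamiltonian, Lemma 3 still applies, but its hypothesis must be checked separately.

Finally, the resolution $1/\tau$ remains far above the level spacing. The proof needs many causally separated regions, so it stops at times of order $L$. We do not know how to pass this scale.
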